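\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[left=1.2in, right=1.2in, top=1.1in, bottom=1.3in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofclaim}[1][Proof of Claim]{\begin{proof}[#1]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\title{Spanning trees with few branch vertices in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a tree with three or more neighbors are its branch vertices. We prove that there is an absolute constant $d_0$ such that, for all $n$ and all $s\geq 2$, every connected $n$-vertex graph with minimum degree at least $\max\{d_0,\frac{n-s}{s+3}\}$ has a spanning tree with at most $s$ branch vertices. The bound $\frac{n-s}{s+3}$ is sharp and was conjectured by Ozeki and Yamashita. DeBiasio and Lo proved it asymptotically for fixed $s$, that is, for dense graphs. Our result is exact and allows $s$ to be linear in $n$, so it applies to graphs of constant degree.
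\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dir}, an $n$-vertex graph $G$ with minimum degree $\delta(G)\geq (n-1)/2$ has a Hamiltonian path. Below this threshold one can still look for a spanning tree which resembles a path. Win~\cite{Win} found the sharp degree condition for a spanning tree of small maximum degree, and Broersma and Tuinstra~\cite{BT} found the one for a spanning tree with few leaves. A third measure is the number of \emph{branch vertices}, meaning vertices of degree three or more. For a connected graph $G$, let $\beta(G)$ be the least number of branch vertices in a spanning tree of $G$.

The study of $\beta(G)$ arose from the placement of light-splitting switches in optical networks. Gargano, Hammar, Hell, Stacho and Vaccaro~\cite{GHHSV} conjectured that $\delta(G)\geq (n-1)/(s+2)$ implies $\beta(G)\leq s$, and proved this for $s=1$ (see~\cite{KKL} for refinements of that case). Flandrin, Kaiser, Ku\v{z}el, Li and Ryj\'a\v{c}ek~\cite[Problem 11]{FKKLR} asked whether $\delta(G)\geq n/(s+3)+C$ is already enough, and Ozeki and Yamashita~\cite[Conjecture 30]{OY} proposed the exact threshold.\footnote{These problems were posed in terms of degree sums of independent sets. As in~\cite{DL}, we consider their minimum degree forms.}

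\begin{conjecture}[Ozeki and Yamashita~\cite{OY}]\label{conj}
Let $s\geq 1$. Every connected $n$-vertex graph $G$ with $\delta(G)\geq \frac{n-s}{s+3}$ satisfies $\beta(G)\leq s$.
\end{conjecture}

An analogue for claw-free graphs was proved by Gould and Shull~\cite{GS}. For general graphs, DeBiasio and Lo~\cite{DL} showed that $\delta(G)\geq(\frac1{s+3}+o(1))n$ suffices when $s$ is fixed and $n\to\infty$. Their proof uses the regularity lemma and is confined to dense graphs.

However, Conjecture~\ref{conj} predicts that $\beta(G)$ is at most about $n/\delta$ for every value of $\delta=\delta(G)$, and much less was known for sparse graphs. The best general bound we are aware of is $O(n\log\delta/\delta)$, which comes from connected domination~\cite{CWY}. For regular graphs, the bound $4n/(\delta+1)$ follows from a recent theorem of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM} on spanning linear forests. We prove the conjectured bound exactly, as soon as the minimum degree exceeds an absolute constant.

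\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that the following holds for all $n$ and all $s\geq 2$. Every connected $n$-vertex graph $G$ with $\delta(G)\geq \max\{d_0,\frac{n-s}{s+3}\}$ has a spanning tree with at most $s$ branch vertices.
\end{theorem}

In particular, $\delta(G)\geq n/(s+3)+d_0$ suffices for all $n$ and all $s\geq 2$. This answers the minimum degree question of Flandrin et al.\ for these $s$, with a constant independent of $s$. The minimum degree conjecture of Gargano et al.\ also follows whenever $\delta(G)\geq d_0$. Theorem~\ref{thm:main} does not cover the cases $s=1$ and $\delta(G)<d_0$ of Conjecture~\ref{conj}.

Our proof also shows that graphs without cut vertices are far from extremal.

\begin{theorem}\label{thm:2con}
There is an absolute constant $c>0$ such that every $2$-connected $n$-vertex graph $G$ with $1/c\leq\delta(G)\leq cn$ satisfies $\beta(G)\leq (1-c)n/\delta(G)$.
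\end{theorem}

The next example shows that Theorem~\ref{thm:main} is sharp for every $s$ and every minimum degree at least $d_0$, and that the factor $1-c$ in Theorem~\ref{thm:2con} cannot be less than $1/2$. Part~(i) is from~\cite{DL}, and part~(ii) adapts another construction given there.

\begin{example}
Let $s\geq1$ and $d\geq2$. There is a graph $G$ with $\delta(G)=d$ and $\beta(G)>s$ which is {\rm(i)} connected with $(s+3)(d+1)-2$ vertices, and one which is {\rm(ii)} $2$-connected with $(s+1)(2d+1)$ vertices.
\end{example}

\begin{proof}
For (i), start with a path on $s+1$ vertices. Join each inner vertex completely to its own copy of $K_d$, and each endpoint to its own two copies. All vertices of the path branch in every spanning tree.

For (ii), take $s+1$ copies of $K_{d,d+1}$ and turn the union of their smaller sides into a clique. Every spanning tree has at least $2d+1$ edges meeting each smaller side, and hence a branch vertex there.
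\end{proof}

After an overview in Section~\ref{sec:sketch}, we state our two main lemmas in Section~\ref{sec:pieces} and deduce both theorems from them. Section~\ref{sec:paths} contains a result on path covers which is needed for both lemmas. In Section~\ref{sec:robust} we prove the first lemma. In Section~\ref{sec:threads} we decompose an arbitrary graph of large minimum degree, and in Section~\ref{sec:sparse} we use this to prove the second lemma.

\subsection{Notation}

We write $|H|$ for the number of vertices of a graph $H$, $\deg(v,U)$ for the number of neighbors of $v$ in $U$, and $N(U)$ for the set of vertices with a neighbor in $U$. We speak of branch vertices in any graph, not only in trees. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$. All constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Overview of the proof}\label{sec:sketch}

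Let $\delta(G)\geq d$. We can afford roughly one branch vertex for every $d$ vertices. The proof rests on the fact that this is more than enough if we do not insist on connectivity: there is a spanning subgraph with at most $0.92n/d$ branch vertices and $O(n/d)$ components. To find it, we take a minimum path cover and track the set of vertices which can still be made into endpoints. We first make this set nearly independent, and then repeatedly choose a branch vertex with many neighbors in it. We use the rotations of P\'osa~\cite{P76}. The idea of fixing endpoints of a linear forest one at a time, so as to shrink the set of possible endpoints, is due to Christoph et al.~\cite{CDGHMM}, who in particular fix endpoints with many neighbors in that set.

We cannot afford to join the components arbitrarily. So, in the spirit of the reservoir method~\cite{RRSz}, we first set aside short paths, called threads, which lead to a very small set of roots. A component can be attached to the free end of a thread at no cost, and an unused thread just ends in a leaf.

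Whenever we fail to build a thread, we find a set of $O(d)$ vertices which is almost separated from the rest of the graph. Such sets are dense. We split them into robust ``pieces'', some of which we handle with a lemma of DeBiasio and Lo~\cite{DL}. All pieces cost less than we can afford, except those with at most about $2d$ vertices, which we call tight.

It remains to consider graphs which are almost covered by tight pieces. We join these pieces by a carefully chosen tree, and show that we save a constant fraction of the branch vertices unless the graph locally looks like the extremal example. In that case we delete a piece and use induction. The induction ends when $n=O(d)$, where an exact count completes the proof.

\section{Pieces and their weights}\label{sec:pieces}

Throughout this section, $G$ is a connected graph with $\delta(G)\geq d$. A set $P\subseteq V(G)$ \emph{has weight $w$} if, for every $v\in P$, there is a spanning tree of $G[P]$ which has at most $w-1$ branch vertices even after a pendant edge is added at $v$. When we write $w(P)$, one such number has been specified.

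Let $\cP$ be a partition of $V(G)$ with at least two parts. Let $G/\cP$ be the multigraph whose \emph{nodes} are the parts and whose edges are the edges of $G$ between different parts, and let $T$ be a spanning tree of $G/\cP$. The \emph{contacts} of a part $P$ are the vertices of $P$ which lie in edges of $T$. A \emph{filling} of $P$ is a spanning tree of $G[P]$. Its \emph{cost} is the number of branch vertices that it has in $P$ after the edges of $T$ are added.

A part $P$ of weight $w(P)$ has a filling of cost at most $w(P)+\deg_T(P)-2$, since one edge of $T$ is accounted for by the weight and every other edge creates at most one branch vertex in $P$. So if every part has a weight, then summing gives
\begin{equation}\label{eq:sum}
\beta(G)\leq \sum_{P\in\cP}w(P)-2.
\end{equation}
This is the count used in~\cite{DL}. We will need to know when it can be improved.

\begin{definition}\label{def:piece}
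A \emph{$(d,\ep)$-piece} is a set $P$ with a weight $w=w(P)$ such that
\[
\delta(G[P])\geq 2\sqrt d,\qquad \sum_{v\in P}\frac1{\deg(v,P)}\leq \frac{2|P|}d,
\]
and $P$ is designated as one of the following two kinds.
\begin{enumerate}[label={\rm(\roman*)}]
\item \emph{Tight:} $w\in\{1,2\}$ and $(1-3\ep)wd\leq|P|\leq 2.01d$. Moreover, any two distinct vertices of $P$ are leaves of some spanning tree of $G[P]$ with at most $w-1$ branch vertices.
\item \emph{Ample:} $|P|\geq 1.001wd$, and $|P|\geq1.001(w+1)d$ if $w\geq4$.
\end{enumerate}
\end{definition}

Our first main lemma is proved in Section~\ref{sec:robust}.

\begin{lemma}\label{lma:pieces}
Let $1/d\ll\ep,\theta,1/K$. Let $D$ be a graph with $|D|\leq Kd$ and $\delta(D)\geq\theta d$ in which all but at most $\sqrt d$ vertices have degree at least $d-3\sqrt d$. Then $V(D)$ can be partitioned into $(d,\ep)$-pieces of $D$.
\end{lemma}

A set $P\subseteq V(G)$ is \emph{removable} if it has a weight $w\leq 2$ with $|P|\geq w(d+1)$, exactly two edges leave $P$, and these have the form $uu'$, $uu''$ with $u\in P$ and $u'u''\notin E(G)$. Our second main lemma is proved in Section~\ref{sec:sparse}.

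\begin{lemma}\label{lma:sparse}
Let $1/d\ll\gamma\ll1$. If $G$ is a connected graph on $n\geq4d/\gamma$ vertices with $\delta(G)\geq d$ and with no removable set, then $\beta(G)\leq(1-\gamma)n/d$.
\end{lemma}

The vertex $u$ of a removable set is a cut vertex, so Theorem~\ref{thm:2con} follows at once. To deduce Theorem~\ref{thm:main} we need two observations.

\begin{observation}\label{obs:path}
A connected graph on at most $2d+1$ vertices, in which all but at most one of the vertices have degree at least $d$, has a Hamiltonian path.
\end{observation}

\begin{proof}
We may assume that there are at least two vertices. Add a vertex adjacent to all others. The new graph has $m\leq 2d+2$ vertices and minimum degree at least $2$, and at most one vertex has degree less than $m/2$. P\'osa~\cite{P62} proved that a graph on $m\geq3$ vertices is Hamiltonian if, for all $1\leq i<m/2$, fewer than $i$ vertices have degree at most $i$. So the new graph is Hamiltonian.
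\end{proof}

Let $T$ be a spanning tree of $G/\cP$ and let $P\in\cP$ be a tight piece. We call $P$ \emph{plain} if $\deg_T(P)=2$ and $P$ has only one contact. We call $P$ \emph{cheap} if either $\deg_T(P)\geq2$ and $P$ is not plain, or $P$ is plain, $w(P)=2$ and $G[P]$ has a Hamiltonian path.

\begin{observation}\label{obs:cheap}
\begin{enumerate}[label={\rm(\roman*)}]
\item A cheap piece $P$ has a filling of cost at most $w(P)+\deg_T(P)-3$.
\item If $P$ is plain but not cheap, and its contact is the only vertex of $P$ with a neighbor outside $P$, then $|P|\geq w(P)(d+1)$.
\end{enumerate}
\end{observation}

\begin{proof}
(i) If $P$ has two contacts, take a filling in which both are leaves. If $P$ has one contact and $\deg_T(P)\geq3$, there is a filling of cost at most $w(P)$. In the remaining case the Hamiltonian path has cost at most $1$.

(ii) All but one of the vertices of $P$ have at least $d$ neighbors in $P$, so $|P|\geq d+1$. If $w(P)=2$, then $|P|\geq 2d+2$ by Observation~\ref{obs:path}.
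\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1/d_0\ll\ep\ll\gamma\ll1$ and fix an integer $d\geq d_0$. It suffices to show that every connected $n$-vertex graph $G$ with $\delta(G)\geq d$ and $\beta:=\beta(G)\geq3$ satisfies
\begin{equation}\label{eq:goal}
n\geq(\beta+2)(d+1)-2.
\end{equation}
Indeed, if $\beta\geq s+1$, then \eqref{eq:goal} gives $d\leq\frac{n-s-1}{s+3}$. Let $G$ be a counterexample to \eqref{eq:goal} with $n$ minimal.

First suppose that $n\geq 4d/\gamma$. Then $\beta>\frac{n+2}{d+1}-2\geq(1-\gamma)n/d\geq5$, so $G$ has a removable set $P$ by Lemma~\ref{lma:sparse}. With $w,u,u',u''$ as in the definition, let $G'$ be obtained by deleting $P$ and adding the edge $u'u''$. Then $G'$ is connected and $\delta(G')\geq d$. Take an optimal spanning tree of $G'$. If it uses $u'u''$, subdivide this edge with $u$, and otherwise add the edge $u'u$. Then add a spanning tree of $G[P]$ given by the weight of $P$ at $u$. In both cases $\beta\leq\beta(G')+w$. Thus $\beta(G')\geq3$, and the minimality of $n$ gives
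\[
n=|G'|+|P|\geq(\beta(G')+w+2)(d+1)-2\geq(\beta+2)(d+1)-2,
\]
a contradiction.

Hence $n<4d/\gamma$, and Lemma~\ref{lma:pieces} gives a partition $\cP$ of $V(G)$ into $(d,\ep)$-pieces. Let $w:=\sum_{P\in\cP}w(P)$, so $w\leq 8/\gamma$. If $|\cP|=1$, then $w\geq\beta+1\geq4$. So the piece is ample and $n\geq1.001(w+1)d$, which implies \eqref{eq:goal}. Thus $|\cP|\geq2$, and $w\geq\beta+2\geq5$ by \eqref{eq:sum}. Note that
\[
n\geq(1-3\ep)wd\geq w(d+1)-0.001d,
\]
and that an ample piece would improve this bound by $0.001d$. Since \eqref{eq:goal} fails, all pieces are tight and $\beta=w-2$. In particular $|\cP|\geq3$. By Observation~\ref{obs:cheap}(i), no spanning tree of $G/\cP$ has a cheap piece. So every spanning tree of $G/\cP$ is a path whose inner nodes are plain.

Let $P$ be an inner node of some spanning tree $T$, with contact $u$. Suppose that an edge $e$ leaves $P$ from another vertex. Adding $e$ to $T$ and deleting the other edge at $P$ of the resulting cycle makes $P$ cheap. So there is no such edge, and $|P|\geq w(P)(d+1)$ by Observation~\ref{obs:cheap}(ii).

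At most two pieces are leaves of every spanning tree. Let $P$ be one of them. All edges leaving $P$ go to a single piece $P'$, as two edges to different pieces would extend to a spanning tree. Since $|\cP|\geq3$, the piece $P'$ is an inner node, so all these edges end at its contact $u'$. In particular $|P|\geq d$.

Suppose that $w(P)=2$ and $|P|\leq2d$. By Observation~\ref{obs:path}, $G[P\cup\{u'\}]$ has a Hamiltonian path. Use this path in place of the filling of $P$ and the edge of $T$ at $P$. Then $P$ contains no branch vertex, whereas \eqref{eq:sum} allowed for one, and $P'$ still contains at most $w(P')$. This gives $\beta\leq w-3$, a contradiction. Hence $|P|\geq w(P)(d+1)-1$.

Summing over all pieces gives $n\geq w(d+1)-2$, which is \eqref{eq:goal}.
\end{proof}

\section{Path covers}\label{sec:paths}

In this section we cover a graph by paths whose last vertices are dominated by a small set. In the applications, the vertices of $A$ are already dominated, those of $B$ are exceptional, and those of $L$ can be linked to the rest of the tree. A path may consist of a single vertex.

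\begin{lemma}\label{lma:cover}
Let $H$ be a graph whose vertex set is the disjoint union of $A$, $B$ and $\Gamma$. Let $\Gamma\subseteq L\subseteq V(H)$ and $C\subseteq V(H)$, where $C=\emptyset$ or $\Gamma=\emptyset$. Suppose that $\deg(v,L)\geq0.999d$ for all $v\in\Gamma$, and that every $v\in B$ has a neighbor outside $C$. Let $\mu:=\sum_{v\in B}1/|N(v)\setminus C|$. Then there are a partition of $V(H)$ into directed paths and sets $Z\subseteq\Gamma$, $S\subseteq L$ and $S'\subseteq V(H)$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item every vertex of $C$ is the first vertex of its path, and every vertex of $Z$ is the last vertex of its path;
\item the last vertex of every path lies in $A\cup Z\cup N(S\cup S')$;
\item $|Z|\leq1000|H|/d$, $|S|\leq0.92|H|/d$ and $|S'|\leq100\mu$, and $S=\emptyset$ if $\Gamma=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the partitions of $V(H)$ into directed paths in which every vertex of $C$ is a first vertex. Call such a partition a \emph{cover} if it has the least possible number of paths. A set $Y$ is \emph{terminal} if there is a cover in which all vertices of $Y$ are last vertices. For a terminal set $Y$, let
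\[
X(Y):=\{x\notin Y: Y\cup\{x\}\text{ is terminal}\}.
\]
As $Y$ grows, $X(Y)$ can only shrink. If $X(Y)=\emptyset$, then $Y$ is the set of all last vertices of some cover.

\begin{claim}\label{clm:posa}
If $X(Y)\neq\emptyset$, then there is a non-empty $E\subseteq X(Y)$ with $|N(E)\setminus(C\cup E)|\leq2|E|$.
\end{claim}

\begin{proofclaim}
Consider a cover whose last vertices include $Y$, a path $p_1\dots p_m$ in it with last vertex $x=p_m\notin Y$, and a vertex $v\in N(x)\setminus C$. We define the \emph{rotation with pivot $v$}. If $v=p_i$, replace the path by $p_1\dots p_ip_mp_{m-1}\dots p_{i+1}$. Otherwise $v=q_i$ for another path $q_1\dots q_l$, and $i\geq2$ since the two paths cannot be merged. Replace the two paths by $p_1\dots p_mq_i\dots q_l$ and $q_1\dots q_{i-1}$.

In both cases the first vertices are unchanged. The last vertices are also unchanged, except that $x$ is replaced by a vertex $x'\notin Y$ which was next to $v$ on its path. The only edges affected are $vx$ and $vx'$.

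Fix a cover $F$ whose last vertices include $Y$ and some $x_0\notin Y$. Let $E\subseteq X(Y)$ be the set of vertices to which $x_0$ can be moved by a sequence of zero or more rotations. Every $v\in N(E)\setminus(C\cup E)$ is a pivot in some such sequence. Up to the first time that it is a pivot, no edge at $v$ has changed. So $v$ is adjacent in $F$ to a vertex of $E$, and there are at most $2|E|$ such vertices.
\end{proofclaim}

We start with $Y=\emptyset$ and enlarge $Y$, always keeping it terminal. We write $X$ for the current set $X(Y)$. To \emph{clear} a set $U$ is to add vertices of $X\cap U$ to $Y$, one at a time, until $X\cap U=\emptyset$.

First clear $A$. Next, as long as some $z\in X\cap\Gamma$ has $\deg(z,X)\geq0.001d$, add $z$ to both $Y$ and $Z$. Such a step can only occur if $C=\emptyset$, and then two last vertices of a cover are never adjacent. So each step removes all neighbors of $z$ from $X$, and $|Z|\leq1000|H|/d$.

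Let $X_0$ be the set $X$ at this point, and let $h:=|H|-|X_0|$. Every vertex of $X_0\cap\Gamma$ has at least $0.998d$ neighbors in $L\setminus X_0$. Define
\[
g(t):=\min\{2,h/t\}\qquad\text{and}\qquad\Phi(t):=\int_0^tg(u)\,du.
\]
We now repeat the following until $X=\emptyset$. If some vertex $b$ satisfies
\[
\sum_{v\in N(b)\cap X\cap B}\frac1{|N(v)\setminus C|}\geq0.01,
\]
add $b$ to $S'$ and clear $N(b)$. This happens at most $100\mu$ times. If there is no such vertex, take $E$ from Claim~\ref{clm:posa}. Then
\[
|E\cap B|=\sum_{b\in N(E)\setminus C}\ \sum_{v\in N(b)\cap E\cap B}\frac1{|N(v)\setminus C|}\leq0.03|E|.
\]
So $|E\cap\Gamma|\geq0.97|E|$, and in particular $\Gamma\neq\emptyset$ and $C=\emptyset$. At least $0.96d|E|$ edges go from $E\cap\Gamma$ to $L\setminus X_0$, and they end in at most $2|E|$ vertices. Also, with $t:=|X\cap\Gamma|$, at least $0.96dt$ edges go from $X\cap\Gamma$ to $L\setminus X_0$, a set of at most $h$ vertices. Hence some $b\in L$ has at least $0.96d/g(t)$ neighbors in $X\cap\Gamma$. Add $b$ to $S$ and clear $N(b)$. Since $g$ is non-increasing, this decreases $\Phi(|X\cap\Gamma|)$ by at least $0.96d$.

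At the end, a cover whose set of last vertices is $Y$ satisfies (i) and (ii). It remains to bound $|S|$. Let $x:=|X_0|$. If $x\leq h/2$, then $\Phi(x)=2x\leq\frac23|H|$. If $x>h/2>0$, then the inequality $\ln u\leq u-1$ gives
\[
\Phi(x)=h\Big(1+\ln\frac{2x}h\Big)\leq h\Big(\frac{7x}{8h}+\ln\frac{16}7\Big)\leq\frac78(x+h)=\frac78|H|.
\]
If $h=0$, then $\Phi(x)=0$. Thus $|S|\leq\frac78|H|/(0.96d)\leq0.92|H|/d$.
\end{proof}

\section{Robust partitions}\label{sec:robust}

In this section we prove Lemma~\ref{lma:pieces}. An \emph{$\alpha$-sparse cut} of a graph is a partition $\{X,Y\}$ of its vertex set with $e(X,Y)<\alpha|X||Y|$. A \emph{$t$-star-cycle} consists of a cycle and $t$ disjoint stars whose centers are on the cycle and whose leaves are not. We use the following two results.

\begin{lemma}[DeBiasio and Lo~{\cite[Lemma 3.5]{DL}}]\label{lma:DL}
Let $1/m\ll\alpha,\alpha'\ll\eta,\zeta,1/s$. Let $D$ be an $m$-vertex graph with $\delta(D)\geq\eta m$ and no $\alpha$-sparse cut, in which all but at most $\alpha'm$ vertices have degree at least $\big(\frac1{(\sqrt s+1)^2}+\zeta\big)m$. Then $D$ has a spanning $t$-star-cycle for some $t\leq s$.
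\end{lemma}

\begin{theorem}[Enomoto~\cite{En}]\label{thm:En}
In a $3$-connected graph $D$, any two vertices are joined by a path with at least $\min\{|D|,2\delta(D)-1\}$ vertices.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lma:pieces}]
We may assume that $\ep\leq10^{-6}$, that $\theta\leq1$ and that $K$ is an integer. Let $\eta:=\theta/(2K)$ and choose $1/d\ll\alpha_1\ll\dots\ll\alpha_{2K+1}\ll\ep,\eta$. Let $j$ be the largest integer such that $V(D)$ has a partition into $j$ parts of size at least $d/2$ with at most $\alpha_jd^2$ edges between different parts. Then $1\leq j\leq2K$. Among these partitions, choose one with the fewest edges between parts. Set $\alpha':=5\alpha_j/\ep$ and $\alpha:=\alpha_{j+1}/(2K^2)$, and choose $\omega$ with $\alpha'\ll\omega\ll\alpha$.

A vertex is \emph{typical} if it has at least $(1-\ep)d$ neighbors in its own part. At most $\sqrt d+4\alpha_jd/\ep\leq\alpha'd$ vertices are atypical. Fix a part $P$. It contains a typical vertex, so $|P|\geq(1-\ep)d$. Moving one vertex to another part therefore respects the size condition, and so it cannot decrease the number of edges between parts. Hence $\delta(D[P])\geq\theta d/j\geq\eta d$. Moreover,
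\[
\sum_{v\in P}\frac1{\deg(v,P)}\leq\frac{|P|}{(1-\ep)d}+\frac{\alpha'}\eta\leq\frac{2|P|}d.
\]

Next, $D[P]$ has no $\alpha$-sparse cut $\{X,Y\}$. Indeed, let $|X|\leq|Y|$. If $|X|\geq d/2$, then a sparse cut contradicts the maximality of $j$. If $2\alpha'd\leq|X|<d/2$, then at least half of the vertices of $X$ have at least $d/3$ neighbors in $Y$. If $|X|<2\alpha'd$, then every vertex of $X$ has at least $\eta d/2$ neighbors in $Y$. It follows that
\begin{equation}\label{eq:conn}
\text{if $|W|\leq\omega d$, then $D[P\setminus W]$ is connected and has diameter at most $6K/\eta$.}
\end{equation}
To see this, note that a smallest component of a disconnected $D[P\setminus W]$ would give an $\alpha$-sparse cut. The diameter bound holds because $\delta(D[P\setminus W])\geq\eta d/2$, and vertices at distance at least three have disjoint neighborhoods.

We now show that $P$ is a piece. Let $\nu:=|P|/d$.

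\medskip\noindent\textbf{Case 1: $\nu\leq2.01$.} We show that $P$ is tight, with $w=1$ if $\nu\leq2-5\ep$ and $w=2$ otherwise. Let $v,v'\in P$ be distinct. Choose distinct typical vertices $u,u'\in P\setminus\{v,v'\}$ with $u'\in N(v')$. Repeated use of \eqref{eq:conn} gives a path $\Lambda_0$ from $v$ to $u$ with at most $\omega d/2$ vertices, which avoids $u',v'$ and contains all atypical vertices of $P\setminus\{v'\}$. Delete $v'$ and $V(\Lambda_0)\setminus\{u\}$ from $D[P]$. The resulting graph $D'$ is $3$-connected by \eqref{eq:conn}, and $\delta(D')\geq(1-2\ep)d$.

Let $\Lambda$ be a longest path from $u$ to $u'$ in $D'$, and let $U:=V(D')\setminus V(\Lambda)$. If $U=\emptyset$, then $\Lambda_0$, $\Lambda$ and $u'v'$ form a Hamiltonian path of $D[P]$ from $v$ to $v'$, as desired. Otherwise $|\Lambda|\geq(2-5\ep)d$ by Theorem~\ref{thm:En}. So $w=2$, $|U|\leq0.011d$, and every vertex of $D'$ has at least $0.98d$ neighbors on $\Lambda$.

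Fix $x\in U$, and let $N^+$ be the set of successors on $\Lambda$ of neighbors of $x$. As $\Lambda$ is longest, $x$ has no neighbor in $N^+$. Let $a,a'\in N^+$ appear in this order, with predecessors $a^-,a'^-$. If $a$ and $a'$ were adjacent or had a common neighbor in $U$, then $u\dots a^-xa'^-\dots a$ could be joined to $a'\dots u'$ to give a longer path. So $N^+$ is independent and every $y\in U$ has at most one neighbor in it.

Let $I\subseteq N^+$ consist of the inner vertices of $\Lambda$ whose two neighbors along $\Lambda$ both lie in $N(x)$. The neighbors of $x$ cut out at least $0.98d-1$ segments of $\Lambda$. Of these, $|I|$ have length two and the others are longer. Thus $|I|\geq3(0.98d-1)-2.01d\geq0.9d$.

Since $|V(\Lambda)\setminus N^+|\leq1.03d+1$, every $y\in U$ is adjacent to all but at most $0.05d+2$ of the neighbors of $x$ on $\Lambda$. So for all but at most $0.11d$ vertices $a\in I$, the vertex $y$ can replace $a$ on $\Lambda$. Also, $I$ is independent and $|V(\Lambda)\setminus I|\leq1.11d$, so some $b\in V(\Lambda)\setminus I$ has at least $0.98|I|/1.11\geq0.79d$ neighbors in $I$.

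We can therefore choose distinct vertices $a_y\in I\cap N(b)$, for $y\in U$, such that $y$ can replace $a_y$. No two vertices of $I$ are consecutive on $\Lambda$, so we may make all these replacements at once. Join each $a_y$ to $b$, and add $\Lambda_0$ and $u'v'$. We obtain a spanning tree of $D[P]$ in which $v$ and $v'$ are leaves and $b$ is the only branch vertex.

\medskip\noindent\textbf{Case 2: $2.01<\nu\leq200$.} Let $s\leq200$ be the least positive integer with $\nu\leq(\sqrt s+1)^2-0.1$. Typical vertices have degree at least $\big(\frac1{(\sqrt s+1)^2}+10^{-7}\big)|P|$ in $D[P]$, so Lemma~\ref{lma:DL} gives a spanning $t$-star-cycle with $t\leq s$. Given $v\in P$, delete an edge of the cycle, choosing one at $v$ if $v$ is on the cycle. This shows that $P$ has weight $w=s+1$. We have $\nu>2.01$ if $s=1$ and $\nu>3.9$ if $s=2$. If $s\geq3$, then $\nu>s+2\sqrt{s-1}-0.1\geq1.001(s+2)$. So $P$ is ample.

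\medskip\noindent\textbf{Case 3: $\nu>200$.} Select each vertex of $P$ independently with probability $(\ln d)^2/d$. By Chernoff's bound, there is a set $\Pi\subseteq P$ of size at most $2K(\ln d)^2$ in which every vertex of $P$ has at least $\ln d$ neighbors. Fix $r\in P\setminus\Pi$. By \eqref{eq:conn}, we can join the vertices of $\Pi$ to $r$ by paths which pairwise meet only in $r$, and which together cover a set $R$ of at most $(\ln d)^3$ vertices.

Apply Lemma~\ref{lma:cover} to $H=D[P\setminus R]$, with $A=C=\emptyset$, $L=V(H)$ and $\Gamma$ the set of typical vertices of $H$. Here $\mu\leq2\alpha'/\eta<0.01$, so $S'=\emptyset$. As $|Z\cup S|\leq1001K<\ln d$, we can match $Z\cup S$ into $\Pi$. Join each last vertex outside $Z$ to a neighbor in $S$. The result is a connected spanning subgraph of $D[P]$ with all its branch vertices in $S\cup\{r\}$. So $P$ has weight $w=|S|+3\leq0.92\nu+3$, and $P$ is ample.
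\end{proof}

\section{Threads and clusters}\label{sec:threads}

Throughout this section, let $1/d\ll1/K\ll1/k\ll\gamma\ll1$ with $k,K$ integers, and let $G$ be an $n$-vertex graph with $\delta(G)\geq d$. There is no upper bound on $n$. For $W\subseteq V(G)$, a vertex is \emph{$W$-heavy} if it has at least $\sqrt d$ neighbors in $W$.

\begin{observation}\label{obs:heavy}
If $|W|\leq2K^3n/d$, then there is a subset of $W$ of size at most $\gamma n/d$ which contains a neighbor of every $W$-heavy vertex.
\end{observation}

\begin{proof}
Select each vertex of $W$ independently with probability $p=2\ln d/\sqrt d$. Then add a neighbor in $W$ of each $W$-heavy vertex which has no selected neighbor. The expected size of the resulting set is at most $p|W|+n/d^2\leq\gamma n/d$.
\end{proof}

\begin{lemma}\label{lma:threads}
There are a partition of $V(G)$ into sets $Q$, $M$ and a family of \emph{clusters}, and a family of disjoint directed paths in $G[Q]$ called \emph{threads}, with the following properties. Here a \emph{port} is the first vertex of a thread, and $U$ is the set of vertices of $M$ adjacent to fewer than $k$ ports.
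\begin{enumerate}[label={\rm(\roman*)}]
\item $|Q|\leq K^3n/d$, and there are at most $kn/(\gamma d)$ threads.
\item Every cluster $D$ satisfies $|D|\leq3K^2d$, $\delta(G[D])\geq d-2\sqrt d$ and $N(D)\subseteq D\cup Q$.
\item Every thread $\pi$ contains a $Q$-heavy vertex or satisfies $|N(\pi)|\geq Kd$.
\item Every vertex of $M$ has fewer than $\gamma d$ neighbors in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $M=V(G)$ and $Q=\emptyset$. We maintain (ii) and (iii). As long as some $q\in M$ violates (iv), we grow a path $\pi$ from $q$ in $G[M]$ as follows. We will see that $\pi$ never has more than $30K^2$ vertices.

If $\pi$ satisfies the condition in (iii), declare it a thread and move its vertices to $Q$. Otherwise let $y$ be its last vertex, and let $D$ be the union of the components of $G[M\setminus V(\pi)]$ which contain a neighbor of $y$. Since $y$ is not $Q$-heavy and has no neighbor in a cluster, $D\neq\emptyset$. Call $v\in D$ \emph{useful} if it is $Q$-heavy or has at least $d/4$ neighbors outside $N(\pi)$. Every other vertex of $D$ has at least $d-2\sqrt d$ neighbors in $D$, of which at least $d/2$ lie in $N(\pi)$.

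If there is a useful vertex, extend $\pi$ by a shortest path from $y$ through $D$ to the set of useful vertices, and repeat. The inner vertices of this path are not useful, and those at least three apart have no common neighbor in $D$. As $|N(\pi)|<Kd$, there are at most $6K$ of them. Each extension either completes a thread or increases $|N(\pi)|$ by at least $d/4$. Hence $\pi$ always has at most $1+(4K+1)(6K+1)\leq30K^2$ vertices.

If there is no useful vertex, then all vertices of $D$ have degree at most $(K+1)d$. Counting the adjacent pairs in $D\times(D\cap N(\pi))$ gives $|D|d/2\leq Kd\cdot(K+1)d$, so $|D|\leq3K^2d$. Remove $D$ from $M$, declare it a cluster, and move $V(\pi)$ to $Q$. This preserves (ii).

There are at most $2n/d$ clusters. Let $p(v)$ be the number of ports adjacent to $v$. Each new thread decreases $\sum_{v\in M}\max\{0,k-p(v)\}$ by at least $\gamma d$, so there are at most $kn/(\gamma d)$ threads. Thus the process ends, with $|Q|\leq30K^2(2+k/\gamma)n/d\leq K^3n/d$.
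\end{proof}

Fix such a partition. A vertex of $Q$ may have its neighbors scattered over many clusters. To accommodate such vertices we give up a few clusters, and we split the others into pieces.

\begin{lemma}\label{lma:place}
Let $R\subseteq V(G)$ with $|R\setminus Q|\leq n/d$. Then $V(G)\setminus R$ can be partitioned into $(d,\gamma)$-pieces, a set $R'$ with $|R'|\leq\gamma n/d$, and the vertex set of an induced subgraph $H$, such that the following hold. Here $A$ is the set of $(Q\cup R)$-heavy vertices of $H$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $M\setminus R\subseteq V(H)$ and $|V(H)\setminus M|\leq5\gamma n$.
\item Every $v\in V(H)\setminus A$ has $\deg_H(v)\geq2\sqrt d$. If also $v\in M$, then $\deg(v,M\setminus R)\geq d-\sqrt d$.
\item $\sum_{v\in V(H)\setminus(M\cup A)}1/\deg_H(v)\leq11\gamma n/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1/d\ll\theta\ll1/K$. If a vertex of $Q\setminus R$ has at least $\theta d$ neighbors in some cluster, \emph{assign} it to one such cluster. Call an unassigned vertex of $Q\setminus R$ \emph{scattered} if it has at least $d/2$ neighbors in the union of the clusters.

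\emph{Open} each cluster independently with probability $\gamma$, and let $R'$ be the set of scattered vertices with fewer than $\gamma d/4$ neighbors in open clusters. For a scattered vertex, the number of such neighbors has mean $m\geq\gamma d/2$ and variance at most $\theta dm$. By Chebyshev's inequality, the vertex lies in $R'$ with probability at most $8\theta/\gamma$. So $\mathbb E|R'|\leq\gamma n/(3d)$. By Markov's inequality, we can fix an outcome in which $|R'|\leq\gamma n/d$ and the open clusters contain at most $3\gamma n$ vertices.

In addition, open every cluster which contains more than $\sqrt d$ vertices of $R$ or has more than $\sqrt d$ vertices assigned to it. These clusters contain at most $3K^2d\,|Q\cup R|/\sqrt d\leq\gamma n$ vertices in total.

From each unopened cluster, delete the vertices of $R$ and add the assigned vertices. By Lemma~\ref{lma:pieces}, applied with $\gamma$, $\theta/2$ and $4K^2$, the resulting set can be partitioned into $(d,\gamma)$-pieces. Let $H$ be induced by the vertices which lie neither in $R\cup R'$ nor in a piece. Then (i) holds.

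Let $v\in V(H)\setminus A$. If $v$ lies in $M$ or in an open cluster, then all its neighbors outside $Q\cup R$ lie in that same set and hence in $H$. There are at least $d-\sqrt d$ of them. If $v\in Q$, then $v$ is assigned to an open cluster, or is scattered and not in $R'$, or has at least $d/4$ neighbors in $M$. In each case $\deg_H(v)\geq\theta d-\sqrt d\geq\theta d/2$. This proves (ii). The sum in (iii) is at most $10\gamma n/d+2|Q|/(\theta d)\leq11\gamma n/d$.
\end{proof}

\section{Spanning trees in graphs with no removable sets}\label{sec:sparse}

\begin{proof}[Proof of Lemma~\ref{lma:sparse}]
Choose constants with
\[
1/d\ll1/K\ll1/k\ll\gamma\ll c_1\ll c_2\ll1,
\]
and apply Lemma~\ref{lma:threads}. All pieces below are $(d,\gamma)$-pieces. Every piece satisfies $w(P)\leq(1+4\gamma)|P|/d$, and every ample piece satisfies $w(P)\leq0.9991|P|/d$.

Suppose that $V(G)$ is partitioned into pieces and the vertex set of a subgraph with $b$ branch vertices and $c$ components. A component with $b'$ branch vertices has weight $b'+2$. So by \eqref{eq:sum}, or by the definition of weight if there is only one part,
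\begin{equation}\label{eq:total}
\beta(G)\leq b+2c+\sum_Pw(P).
\end{equation}

\medskip\noindent\textbf{Case 1: $|M|\geq c_1n$.} Select each vertex of $G$ independently with probability $\gamma/d$. For each thread $\pi$ with $|N(\pi)|\geq Kd$ and no selected vertex in $N(\pi)$, add one vertex of $N(\pi)$. The expected size of the resulting set is at most $\gamma n/d+e^{-\gamma K}kn/(\gamma d)\leq2\gamma n/d$. Fix an outcome $S_1$ of at most this size. Let $S_2$ be given by Observation~\ref{obs:heavy} for $W:=Q\cup S_1$, and call the vertices of $S_1\cup S_2$ \emph{roots}.

By Lemma~\ref{lma:threads}(iii), every thread has a vertex adjacent to a root. Shorten each thread, keeping its port, so that its last vertex is adjacent to a root. Let $R$ consist of the roots and the vertices of the shortened threads. Then $Q\cup R=W$. Apply Lemma~\ref{lma:place} to obtain pieces, $R'$, $H$ and $A$. Every vertex of $A$ is adjacent to a root.

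Let $L$ be the set of vertices of $H$ adjacent to at least $k$ ports, and let
\[
\Gamma:=M\setminus(R\cup A\cup U)\subseteq L\qquad\text{and}\qquad B:=V(H)\setminus(A\cup\Gamma).
\]
By Lemmas~\ref{lma:threads}(iv) and~\ref{lma:place}(ii), every vertex of $\Gamma$ has at least $d-\sqrt d-\gamma d\geq0.999d$ neighbors in $L$. Each vertex of $B\cap M\subseteq U$ has at least $d/2$ neighbors in $M\setminus R$, so Lemma~\ref{lma:threads}(iv) also gives $|B\cap M|\leq2\gamma n$. Hence Lemma~\ref{lma:cover} applies with $C=\emptyset$ and $\mu\leq15\gamma n/d$. We obtain paths covering $H$, together with sets $Z$, $S$ and $S'$.

Next we join each vertex of $Z\cup S$ to a port. As long as some port is adjacent to at least $k$ vertices of $Z\cup S$ which are not yet joined, join all of these to it and call it \emph{busy}. There are at most $1001n/(kd)\leq\gamma n/d$ busy ports. Each remaining vertex of $Z\cup S$ is adjacent to at least $k$ ports, none of them busy, and each port is adjacent to fewer than $k$ remaining vertices. By Hall's theorem, the remaining vertices can be joined to distinct ports which are not busy.

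Form a graph on $R\cup R'\cup V(H)$ from these edges, the shortened threads and the paths covering $H$. Join the last vertex of each thread to a root. For each path in $H$ which does not end in $Z$, join its last vertex to a root or to a vertex of $S\cup S'$. Every branch vertex of this graph is a root, a busy port or a vertex of $S\cup S'$. Every vertex of $Z\cup S$ is connected to a root through a thread, so every component contains a root or a vertex of $S'\cup R'$. Since $|H|\geq|M|-|S_1|\geq c_1n/2$, inequality \eqref{eq:total} gives
\[
\beta(G)\leq\frac{0.92|H|}d+\frac{n-|H|}d+O(\gamma)\frac nd\leq\big(1-0.04c_1+O(\gamma)\big)\frac nd\leq(1-\gamma)\frac nd.
\]

\medskip\noindent\textbf{Case 2: $|M|<c_1n$.} In this case we do not use the threads. Let $R\subseteq Q$ be given by Observation~\ref{obs:heavy} for $W=Q$, and apply Lemma~\ref{lma:place} to obtain pieces, $R'$, $H$ and $A$. Then $\sum_{v\in V(H)\setminus A}1/\deg_H(v)\leq3c_1n/d$.

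\begin{claim}\label{clm:rest}
Let $V_1$ be the union of $R\cup R'\cup V(H)$ and some pieces of total size $m$, and let $C\subseteq V_1$ with $|C|\leq2n/d$. Then there are a spanning subgraph $J_1$ of $G[V_1]$ and a set $S^*\subseteq V_1$ with $|S^*|\leq(1000c_1n+400m)/d$ such that $S^*$ meets every component of $J_1$, contains every branch vertex of $J_1$, and contains every vertex of $C$ with degree at least two in $J_1$.
\end{claim}

\begin{proofclaim}
Let $S_3\subseteq C$ be given by Observation~\ref{obs:heavy} for $W=C$. Apply Lemma~\ref{lma:cover} to $H_1:=G[V_1\setminus(R\cup R')]$, with $\Gamma=\emptyset$ and with $C\cap V(H_1)$ as the prescribed first vertices. The role of $A$ is played by the vertices which are $Q$-heavy or $C$-heavy. Every other vertex has at least $2\sqrt d$ neighbors in $H_1$, so at least half of them lie outside $C$. By Definition~\ref{def:piece}, we have $\mu\leq2(3c_1n+2m)/d$. Let $S^*:=R\cup R'\cup S_3\cup S'$, and form $J_1$ by joining the last vertex of each path to a neighbor in $S^*$.
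\end{proofclaim}

Suppose that the ample pieces cover at least $c_2n$ vertices. Then Claim~\ref{clm:rest} with $m=0$ and $C=\emptyset$, together with \eqref{eq:total}, gives
\[
\beta(G)\leq\big(1-0.0009c_2+O(c_1)\big)\frac nd\leq(1-\gamma)\frac nd.
\]
So assume that they cover fewer than $c_2n$ vertices. Let $\cT$ be the family of tight pieces and let $V_0$ be the set of vertices outside them. Then $|V_0|\leq2c_2n$ and $n/(3d)\leq|\cT|\leq2n/d$. Let $\cP$ consist of $\cT$ and, if it is non-empty, the single part $V_0$. Choose a spanning tree $T$ of $G/\cP$ with as few plain pieces as possible.

\begin{claim}\label{clm:chain}
If $P_1P_2P_3P_4P_5$ is a path of plain pieces in $T$, then $P_3$ is cheap.
\end{claim}

\begin{proofclaim}
Let $u_i$ be the contact of $P_i$. Suppose that an edge $e$ other than $u_2u_3$ and $u_3u_4$ leaves $P_3$. By symmetry, assume that the cycle in $T+e$ uses $u_3u_4$. If $e$ ends in $P_4$, then replacing $u_3u_4$ by $e$ gives $P_3$ or $P_4$ two contacts and affects no other node. Otherwise the cycle also uses $u_4u_5$, and we replace this edge by $e$. Then $P_3$ and $P_4$ stop being plain, and only the other end of $e$ can become plain. Both cases contradict the choice of $T$.

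Similarly $u_2u_4\notin E(G)$, as replacing $u_3u_4$ by $u_2u_4$ would decrease the number of plain pieces. Since $P_3$ is not removable, $|P_3|<w(P_3)(d+1)$. So $P_3$ is cheap by Observation~\ref{obs:cheap}(ii).
\end{proofclaim}

Let $\cT_1$ be the family of tight pieces of degree more than $10^5$ in $T$, let $\cT_2:=\cT\setminus\cT_1$, and let $V_1:=V_0\cup\bigcup\cT_1$. Let $j$ be the number of edges of $T$ with exactly one end in $V_1$, and let $\sigma$ be the number of cheap pieces in $\cT_2$. There are at most $|\cT_1|+1$ nodes outside $\cT_2$, so the sum of their degrees lies between $j$ and $j+2|\cT_1|$. It follows that
\begin{equation}\label{eq:deg}
|\cT_1|\leq10^{-4}j\qquad\text{and}\qquad\sum_{P\in\cT_2}(\deg_T(P)-2)\leq2|\cT_1|-j.
\end{equation}

We first show that $j+\sigma$ is large. The pieces of $\cT_2$ with degree at least three are cheap. So the degrees of all nodes with degree at least three sum to at most $10^5\sigma+2j$, and $T$ has at most $10^5\sigma+2j+2$ leaves. A node which is not a plain piece is a leaf, is a cheap piece in $\cT_2$, or lies outside $\cT_2$. So there are $O(j+\sigma+1)$ such nodes, and the plain pieces form $O(j+\sigma+1)$ maximal paths in $T$. By Claim~\ref{clm:chain}, all but at most four pieces on each of these paths are cheap. Hence $|\cT|=O(j+\sigma+1)$. As $|\cT|\geq n/(3d)\geq1/\gamma$, we conclude that
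\begin{equation}\label{eq:save}
j+\sigma=\Omega(n/d).
\end{equation}

Now let $C$ be the set of ends in $V_1$ of the $j$ edges above. Apply Claim~\ref{clm:rest} to $V_1$ and $C$, where $m\leq c_2n+2.01d|\cT_1|$. We obtain $J_1$ and $S^*$ with $|S^*|\leq O(c_2)n/d+804|\cT_1|$. Let $J$ be the union of $J_1$, the edges of $T$ which meet a piece of $\cT_2$, and a filling of least cost for each piece of $\cT_2$.

A vertex of $V_1\setminus S^*$ is a branch vertex of $J$ only if it lies in at least two of the $j$ edges. So by Observation~\ref{obs:cheap}(i), the number of branch vertices of $J$ is at most
\[
|S^*|+\frac j2+\sum_{P\in\cT_2}\big(w(P)+\deg_T(P)-2\big)-\sigma.
\]
Moreover, $J$ spans $G$, and either $J$ is connected or each of its components meets $S^*$. So we can make $J$ connected by adding at most $|S^*|$ edges of $G$, each of which creates at most two branch vertices. Using \eqref{eq:deg}, we obtain
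\[
\beta(G)\leq\sum_{P\in\cT_2}w(P)+3|S^*|+2|\cT_1|-\frac j2-\sigma\leq\big(1+O(c_2)\big)\frac nd-\frac{j+\sigma}4.
\]
The constant in \eqref{eq:save} is absolute and $\gamma\ll c_2\ll1$, so $\beta(G)\leq(1-\gamma)n/d$, as required.
\end{proof}

\end{document}
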